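\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

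\title{A dynamical characterisation of stable Fourier interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find a necessary and sufficient condition for a function on $\R^d$ to be stably determined by samples of itself and of its Fourier transform. It applies to all nodes of conjugate power growth which locally resemble slowly varying lattices. The aliasing caused by the two sets of nodes defines a dynamical system on phase space, and the frame inequality of Kulikov, Nazarov and Sodin holds, up to finitely many nodes, \emph{if and only if this system has no bounded trajectory}. In that case there is also an interpolation formula converging in the Schwartz space.

On the real line the condition is an explicit inequality between gaps, and it also characterises the pairs for which Schwartz interpolation survives small relative changes of the gaps. As a consequence we obtain a sharp converse to Kulikov's density theorem: for regular symmetric nodes with monotone gaps, the density which suffices for Fourier interpolation is exactly \emph{twice} the density which is necessary.
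\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and background}
Let $\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi ix\cdot\xi}\,dx$. A pair $(\Lambda,M)$ of subsets of $\R^d$ is a \emph{uniqueness pair} if the sampling map $Tf=(f|_\Lambda,\widehat f|_M)$ is injective on the Schwartz space $\cS$. A \emph{Fourier interpolation formula} inverts this map:
\begin{equation}\label{eq:formula}
f=\sum_{\lambda\in\Lambda}f(\lambda)\,g_\lambda+\sum_{\mu\in M}\widehat f(\mu)\,\tilde g_\mu .
\end{equation}
Radchenko and Viazovska \cite{RV} found such a formula for even functions on the line, with nodes $\sqrt n$. Related formulas prove the universal optimality of the $E_8$ and Leech lattices \cite{CKMRV}. The basic problem of the subject is to decide from which nodes a function can be recovered, and when the recovery is stable.

We measure stability as in \cite{KNS}. Fix $p,q>1$ with $1/p+1/q=1$, write $\jp x=1+|x|$, and put
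\begin{align*}
\|f\|_{\cH^s}^2&=\int\jp x^{2ps}|f(x)|^2\,dx+\int\jp\xi^{2qs}|\widehat f(\xi)|^2\,d\xi,\\
\|Tf\|_s^2&=\sum_{\lambda\in\Lambda}\jp\lambda^{2ps-d(p-1)}|f(\lambda)|^2+\sum_{\mu\in M}\jp\mu^{2qs-d(q-1)}|\widehat f(\mu)|^2 .
\end{align*}
Point values of $f$ and $\widehat f$ are continuous on $\cH^s$ when $s>s_0:=\frac d2\max(\frac1p,\frac1q)$.

\begin{definition}
The pair $(\Lambda,M)$ is \emph{stable} if for some $s>s_0$ it satisfies the frame inequality
\begin{equation}\label{eq:frame}
C^{-1}\|f\|_{\cH^s}\le\|Tf\|_s\le C\|f\|_{\cH^s},\qquad f\in\cH^s .
\end{equation}
It is a \emph{Schwartz interpolation pair} if \eqref{eq:formula} holds for all $f\in\cS$, with absolute convergence in $\cS$, and with functions $g_\lambda,\tilde g_\mu\in\cS$ each of whose seminorms grows at most polynomially in $\lambda$ and $\mu$.
\end{definition}

Following work of Ramos and Sousa \cite{RS1}, Kulikov, Nazarov and Sodin obtained a sufficient condition on the line.

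\begin{theoremA}[\cite{KNS}]\label{thm:KNS}
Let $\Lambda=(\lambda_j)_{j\in\Z}$ and $M=(\mu_j)_{j\in\Z}$ increase from $-\infty$ to $\infty$ and be \emph{supercritical}:
\begin{equation}\label{eq:super}
\limsup_{|j|\to\infty}|\lambda_j|^{p-1}(\lambda_{j+1}-\lambda_j)<\tfrac12,\qquad \limsup_{|j|\to\infty}|\mu_j|^{q-1}(\mu_{j+1}-\mu_j)<\tfrac12 .
\end{equation}
Then $(\Lambda,M)$ is a uniqueness pair. It is stable if the corresponding lower limits are positive.
\end{theoremA}

Lysen \cite{Lysen} gave sufficient conditions at other growth rates. Adve \cite{Adve} gave conditions for uniqueness in $\R^d$ which are sharp up to constants. Cassese and Ramos \cite{CR} obtained formulas converging in $\cS$ for the nodes $\sqrt{n+\eps_n}$ with $|\eps_n|\le c\,\jp n^{-5/4-\delta}$, and for even sequences with gaps at most $c|x|^{-D}$, $D>7/2$.

In the other direction, let $n_\Lambda(R)$ be the number of $\lambda\in\Lambda$ with $|\lambda|\le R$. Kulikov \cite{Kulikov} proved, under mild growth assumptions, that a formula \eqref{eq:formula} on the line forces
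\begin{equation}\label{eq:kulikov}
n_\Lambda(R)+n_M(W)\ge4RW-C\log^2(4RW),\qquad R,W>1 .
\end{equation}
Zelent \cite{Zelent} showed that the error term is sharp, and that it drops to a single logarithm under \eqref{eq:frame} with $p=q=2$ and $s=\frac12$. The Radchenko--Viazovska nodes attain the main term in \eqref{eq:kulikov}. Berghaus, Bondarenko, Radchenko, Seip and Sun \cite{BBRSS} proved, by estimating the modular basis functions, that they do not give a frame in that space.

Conditions \eqref{eq:super} and \eqref{eq:kulikov} meet for symmetric sequences of pure powers. In general they are far apart, even for very smooth sequences. We determine the exact condition for such nodes, in every dimension, and show that it is not a lower bound on the counting functions.

\subsection{Main results}
We work with the following class of nodes.

\begin{definition}\label{def:regular}
A locally finite set $\Lambda\subset\R^d$ is \emph{$p$-regular} if outside some ball it equals $P^{-1}(\Z^d)$, where $P\colon\R^d\to\R^d$ is a $C^1$ map whose transposed Jacobian matrix $A=(P')^t$ satisfies
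\begin{enumerate}
\item[(a)] $|A(x)v|\asymp|x|^{p-1}|v|$ for all $v\in\R^d$ and all large $|x|$;
\item[(b)] $|A(x)-A(x')|=o(|x|^{p-1})$ whenever $|x|\to\infty$ and $|x-x'|/|x|\to0$.
\end{enumerate}
A pair $(\Lambda,M)$ is \emph{regular} if $\Lambda$ is $p$-regular and $M$ is $q$-regular. We write $Q$ and $B=(Q')^t$ for the data of $M$. A second regular pair is \emph{$\delta$-close} to it if $|\tilde A(x)-A(x)|\le\delta|x|^{p-1}$ and $|\tilde B(\xi)-B(\xi)|\le\delta|\xi|^{q-1}$ for large $|x|$ and $|\xi|$.
\end{definition}

On the line we take $P$ increasing, with $P(\lambda_j)=j$. Then $p$-regularity means that the gaps $\lambda_{j+1}-\lambda_j$ are comparable to $|\lambda_j|^{1-p}$, and that the ratio of the $i$-th gap to the $j$-th tends to $1$ when $|j|\to\infty$ and $\lambda_i/\lambda_j\to1$. The normalised gaps need not converge, and neither symmetry nor monotonicity is assumed.

Near a distant point $x$, the set $\Lambda$ looks like a lattice with dual lattice $A(x)\Z^d$. Sampling there confuses frequencies that differ by an element of $A(x)\Z^d$. To follow this aliasing at infinity, put
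\begin{equation}\label{eq:rescale}
A_r(x)=r^{-1/q}A(r^{1/p}x),\qquad B_r(\xi)=r^{-1/p}B(r^{1/q}\xi).
\end{equation}
A \emph{profile} of $(\Lambda,M)$ is a locally uniform limit $(a,b)$ of $(A_r,B_r)$ along some sequence $r\to\infty$. Each profile defines vertical and horizontal shears of the phase space $\R^{2d}$:
\[
V_k(x,\xi)=(x,\xi+a(x)k),\qquad H_k(x,\xi)=(x+b(\xi)k,\xi),\qquad k\in\Z^d .
\]

\begin{definition}
A \emph{trajectory} of a profile is a sequence $(z_j)_{j\in\Z}$ in $\R^{2d}\setminus\{0\}$ such that $z_{j+1}=V_{k_j}z_j$ for even $j$ and $z_{j+1}=H_{k_j}z_j$ for odd $j$, with all $k_j\ne0$. A regular pair is \emph{non-trapping} if none of its profiles has a bounded trajectory.
\end{definition}

\begin{theorem}\label{thm:main}
For a regular pair $(\Lambda,M)$ in $\R^d$ the following are equivalent.
\begin{enumerate}
\item[(i)] The pair is non-trapping.
\item[(ii)] After finitely many nodes are added, the pair is stable.
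\item[(iii)] After finitely many nodes are added, the pair satisfies \eqref{eq:frame} for all large $s$ and is a Schwartz interpolation pair.
\end{enumerate}
If $(\Lambda,M)$ is a uniqueness pair, no nodes need to be added.
\end{theorem}

The theorem leaves no borderline case undecided. It also shows that stability is an open condition, so that no regular pair of critical density is stable, whatever the dimension or the value of $s$.

\begin{corollary}\label{cor:open}
Let $(\Lambda,M)$ be regular and stable. Then there is $\delta>0$ such that every $\delta$-close regular pair satisfies \textup{(i)--(iii)}. Moreover, there is $\eps>0$ such that for all large $R$ and $W$,
\[
n_\Lambda(R)+n_M(W)\ge(1+\eps)\operatorname{vol}\{(x,\xi):|x|\le R,\ |\xi|\le W\}.
\]
\end{corollary}

On the line the dynamics can be eliminated. Let $\rho(x)=1/(\lambda_{j+1}-\lambda_j)$ for $\lambda_j\le x<\lambda_{j+1}$, and define $\sigma(\xi)$ from $M$ in the same way.

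\begin{theorem}\label{thm:line}
For a regular pair on the real line, \textup{(i)--(iii)} are equivalent to each of the following.
\begin{enumerate}
\item[(iv)] There is $\eps>0$ such that, for all intervals $I=[x_-,x_+]$ and $J=[\xi_-,\xi_+]$ containing $0$ with $|I|+|J|$ large,
\[
\max\big(\rho(x_-),\rho(x_+)\big)\ge(1+\eps)|J|\quad\text{or}\quad\max\big(\sigma(\xi_-),\sigma(\xi_+)\big)\ge(1+\eps)|I| .
\]
\item[(v)] For some $\delta>0$, every $\delta$-close regular pair is a Schwartz interpolation pair after finitely many nodes are added.
\end{enumerate}
\end{theorem}

Condition (v) involves no Hilbert norm. Condition (iv) looks only at the four gaps at the sides of the rectangle $I\times J$, and ignores the number of nodes inside it. Thus the use of individual gaps in \eqref{eq:super} cannot be avoided.

\begin{corollary}\label{cor:examples}
Let $p=q=2$.
\begin{enumerate}
\item[(a)] If $\Lambda=-\Lambda\subset\R$ is $2$-regular, then $(\Lambda,\Lambda)$ is stable if and only if \eqref{eq:super} holds.
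\item[(b)] Let $\alpha_\pm,\beta_\pm>0$. The sets $\Lambda=\{\sqrt{\alpha_+n},-\sqrt{\alpha_-n}:n\ge0\}$ and $M=\{\sqrt{\beta_+n},-\sqrt{\beta_-n}:n\ge0\}$ satisfy \textup{(i)--(v)} if and only if $(\alpha_++\alpha_-)(\beta_++\beta_-)<4$.
\end{enumerate}
\end{corollary}

Finally, we find how much \eqref{eq:kulikov} must be strengthened to become sufficient. Call a set $\Lambda=-\Lambda\subset\R$ \emph{monotone} if its gaps do not increase away from the origin.

\begin{theorem}\label{thm:eight}
Let $\eps>0$. A regular pair of monotone sets with
\[
n_\Lambda(R)+n_M(W)\ge(8+\eps)RW\qquad\text{for all large }R,W
\]
satisfies \textup{(i)--(v)}. On the other hand, there is a regular pair of monotone sets satisfying this inequality with $8-\eps$ which is neither stable nor a Schwartz interpolation pair, even after finitely many nodes are added. Without monotonicity, no constant in place of $8$ implies \textup{(i)--(v)}.
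\end{theorem}

To prove Theorem \ref{thm:main} we pass to a semiclassical limit. There $T$ becomes a divergence operator on a graph, whose edges are the points of phase space and whose vertices are the aliasing classes. If the pair is non-trapping, every bounded part of this graph can be dismantled by removing leaves, and this bounds the mass of $f$ at each scale by its samples and its mass at larger scales. Conversely, long paths in the graph carry functions with small samples. The delicate case is that of closed cycles, since a cycle with nontrivial holonomy is harmless by itself. We exclude cycles by means of Newman's theorem on periodic homeomorphisms.

Several ideas are borrowed. Limits of rescaled nodes play the part of Beurling's weak limits \cite{Beurling}. Non-trapping conditions and arguments with semiclassical measures are familiar from control theory \cite{BLR,Zworski}. Dynamics was brought into Fourier uniqueness by Hedenmalm and Montes-Rodr\'iguez \cite{HMR}. For square roots of lattices, Radchenko and Stoller \cite{RSt} pointed out the relevance of free products of unipotent groups.

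Section \ref{sec:prelim} sets up the semiclassical limit. Sections \ref{sec:suff} and \ref{sec:nec} prove the two directions of Theorem \ref{thm:main} and Corollary \ref{cor:open}. Section \ref{sec:line} treats the line, and Section \ref{sec:remarks} discusses examples and what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
An unmarked norm is that of $L^2$, or of the Hilbert space at hand. We write $\lesssim$ and $\asymp$ for inequalities up to constants, which may depend on $d,p,s$ and the pair. We put $m=d+1$, and $[z]=\max(|x|^p,|\xi|^q)$ for $z=(x,\xi)$. Every statement about $\Lambda$ has a counterpart for $M$, with the same proof.

\subsection{Regular pairs and their profiles}
Let $(\Lambda,M)$ be regular, and let $\cL$ be its set of profiles. The Sobolev embedding on disjoint balls shows that, for a $\delta$-separated set $\Gamma$ and $t>d/2$,
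\begin{equation}\label{eq:sobolev}
\delta^d\sum_{y\in\Gamma}|u(y)|^2\lesssim_t\int\jp{\delta\xi}^{2t}|\widehat u(\xi)|^2\,d\xi .
\end{equation}

\begin{lemma}\label{lem:regular}
\textup{(a)} Every sequence $r\to\infty$ has a subsequence which produces a profile. The set $\cL$ is compact, and invariant under \eqref{eq:rescale} for all $r>0$. Profiles are continuous and satisfy $|a(x)v|\asymp|x|^{p-1}|v|$ uniformly.

\textup{(b)} Distinct nodes satisfy $|\lambda-\lambda'|\gtrsim\jp\lambda^{1-p}$. Along a sequence producing $(a,b)$ we have $r^{-d}\#(\Lambda\cap r^{1/p}X)\to\int_X|\det a|$ for every ball $X$.

\textup{(c)} The upper bound in \eqref{eq:frame} holds for every $s>s_0$.
\end{lemma}

\begin{proof}
Part (a) follows from Definition \ref{def:regular} and the Arzel\`a--Ascoli theorem.

For a small fixed $\eta$ and large $|x|$, the matrix $P'(x)^{-1}P'(y)$ is close to the identity on the ball $|y-x|\le\eta|x|$. So $P$ is a diffeomorphism of that ball onto its image, and it stretches distances by a factor $\asymp|x|^{p-1}$. This gives the separation. Counting integer points in the images of small cubes gives the limit in (b), since by the separation the nodes with $|\lambda|\le\delta r^{1/p}$ number $O(\delta^dr^d+1)$.

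For (c), let $r$ be dyadic and let $\chi_r$ be a dilate of a fixed annular cutoff, equal to $1$ on $r\le|x|^p\le2r$. By \eqref{eq:sobolev} with $\delta\asymp r^{-1/q}$ and $t=qs$,
\[
r^{2s-d/q}\sum_{r\le|\lambda|^p\le2r}|f(\lambda)|^2\lesssim r^{2s}\|\chi_rf\|^2+\|\chi_rf\|_{H^{qs}}^2 .
\]
Now sum over $r\ge1$. The bound $\sum_r\|\chi_rf\|^2_{H^t}\lesssim\|f\|^2_{H^t}$ holds by the Leibniz rule for integers $t\ge0$, and by interpolation for all $t\ge0$.
\end{proof}

Rescaling a profile rescales its trajectories. So if some profile has a bounded trajectory, then some profile has one with $\sup_j[z_j]=1$.

\subsection{The semiclassical limit}\label{ssec:limit}
Fix a sequence $r=r_n\to\infty$ producing a profile $(a,b)$, and put $h=1/r$. To a function $f$ we associate $u(x)=r^{d/(2p)}f(r^{1/p}x)$. Then $\|u\|=\|f\|$ and
\[
\cF_hu(\xi):=h^{-d/2}\widehat u(\xi/h)=r^{d/(2q)}\widehat f(r^{1/q}\xi).
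\]
The rescaled nodes are $\Lambda_r=r^{-1/p}\Lambda$ and $M_r=r^{-1/q}M$. We put $P_r(x)=hP(r^{1/p}x)$ and $Q_r(\xi)=hQ(r^{1/q}\xi)$, so that $(P_r')^t=A_r$. Let $\phi(X)$ denote multiplication by $\phi$, and let
\[
\psi(D)=\cF_h^{-1}\psi\,\cF_h,\qquad U_k=e^{2\pi ik\cdot P_r(X)/h},\qquad \widehat U_k=e^{-2\pi ik\cdot Q_r(D)/h}\qquad(k\in\Z^d).
\]
If $\chi\in C_c^\infty$ and $\xi$ stays at a fixed positive distance from $\supp\chi$, the rapid decay of $\widehat\chi$ gives
\begin{equation}\label{eq:leak}
|\cF_h\big(\chi(X)\chi(D)u\big)(\xi)|\lesssim_Nh^N\jp\xi^{-N}\|u\|\qquad\text{for every }N .
\end{equation}

From now on $\lim$ is the limit along a fixed free ultrafilter on the indices $n$. Bounded sequences $(u_n)$ in $L^2$, modulo null sequences, form a Hilbert space with inner product $\lim\langle u_n,v_n\rangle$. We write $\bu$ for the class of $(u_n)$. The operators above act termwise on this space. Call $(u_n)$ \emph{tight} if $\|\jp x^mu_n\|+\|\jp\xi^m\cF_hu_n\|$ is bounded. The next lemma is a Hilbert space form of the standard construction of semiclassical measures; compare \cite[Chapter 5]{Zworski}.

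\begin{lemma}\label{lem:model}
There are a closed subspace $\fH$, containing the classes of all tight sequences, and a projection-valued measure $E$ on $\R^{2d}$ acting in $\fH$, with the following properties.
\begin{enumerate}
\item[(a)] For $\phi,\psi\in C_0(\R^d)$, the operators $\phi(X)$ and $\psi(D)$ act on $\fH$ as $\int\phi(x)\,dE$ and $\int\psi(\xi)\,dE$.
\item[(b)] For every $z\in\R^{2d}$, the range $\fH_z$ of $E(\{z\})$ is nonzero.
\item[(c)] The unitaries $U_k$ and $\widehat U_k$ preserve $\fH$. For every Borel set $F$ we have $U_kE(F)=E(V_kF)U_k$ and $\widehat U_kE(F)=E(H_kF)\widehat U_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Minkowski's inequality, an operator $u\mapsto\int\kappa(x,t)u(x-ht)\,dt$ has norm at most $\int\sup_x|\kappa(x,t)|\,dt$. Let $\phi,\psi\in C_c^\infty$, and let $\check\psi$ be the inverse Fourier transform of $\psi$. The commutator of $\phi(X)$ and $\psi(D)$ has $\kappa=(\phi(x)-\phi(x-ht))\check\psi(t)$, so its norm is $O(h)$. Hence $\phi\otimes\psi\mapsto\phi(X)\psi(D)$ extends to a $*$-representation $\pi$ of $C_0(\R^{2d})$ on classes of sequences.

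Let $\fH$ be the closed span of the ranges of the operators $\pi(c)$, and let $E$ be the spectral measure of $\pi$ on $\fH$. This gives (a). A tight sequence is uniformly approximated by sequences $\chi(X)\chi(D)u_n$, so its class is in $\fH$. For (b), if $z=(x_0,\xi_0)$, take $u_n=h^{-d/4}e^{-\pi|x-x_0|^2/h}e^{2\pi i\xi_0\cdot x/h}$.

The operator $U_k^*\phi(X)\psi(D)U_k$ has
\[
\kappa=\phi(x)\check\psi(t)\,e^{2\pi ik\cdot(P_r(x-ht)-P_r(x))/h},
\]
which tends to $\phi(x)\check\psi(t)e^{-2\pi i\,a(x)k\cdot t}$ in the norm above. Split $\phi=\sum\phi_i$ by a fine partition of unity, and replace $a(x)$ by a constant value $a(x_i)$ on $\supp\phi_i$. With an arbitrarily small error, the operator becomes $\sum\phi_i(X)\psi(D+a(x_i)k)$. The function $\sum\phi_i(x)\psi(\xi+a(x_i)k)$ is uniformly close to $(\phi\otimes\psi)\circ V_k$. Therefore $U_k^*\pi(c)U_k=\pi(c\circ V_k)$ for all $c\in C_0(\R^{2d})$. As $V_k$ is a homeomorphism, (c) follows for $U_k$. Conjugating by $\cF_h$ gives the same argument for $\widehat U_k$.
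\end{proof}

The \emph{support} of $\bu\in\fH$ is that of the measure $\nu_\bu(F)=\|E(F)\bu\|^2$. If $(u_n)$ is tight, then $|u_n|^2dx$ and $|\cF_hu_n|^2d\xi$ converge weakly to the two marginals of $\nu_\bu$. If $\bv$ has compact support, then $\bv=\chi(X)\chi(D)\bv$ for a suitable $\chi\in C_c^\infty$. Applying $\chi(X)\chi(D)$ to any representative of $\bv$ gives what we call a \emph{localised} representative. It consists of functions in $C_c^\infty$, and it is tight by \eqref{eq:leak}.

In the limit, sampling is described by a Poisson summation formula.

\begin{lemma}\label{lem:poisson}
Let $u=(u_n)$ and $v=(v_n)$ be tight, let $\bv$ have compact support, and let $0\le\phi\in C_c(\R^d\setminus\{0\})$. Then
\[
\fb_\phi(u,v):=\lim h^d\sum_{\lambda\in\Lambda_r}\frac{\phi(\lambda)}{|\det a(\lambda)|}\,u_n(\lambda)\overline{v_n(\lambda)}=\sum_{k\in\Z^d}\langle\phi(X)\bu,U_k\bv\rangle .
\]
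\end{lemma}

\begin{proof}
The vector $\phi(X)U_k\bv$ is supported where $\jp\xi\gtrsim\jp k$, and $\int\jp\xi^{2m}d\nu_\bu<\infty$. So the $k$-th term of the series is $O(\jp k^{-m})$, which is summable.

Let $\chi\ge0$ be even, smooth, supported in the unit ball and of integral $1$. For small $\delta>0$ put
\[
\Theta_\delta(t)=\sum_{j\in\Z^d}\delta^{-d}\chi\Big(\frac{t-j}\delta\Big)=\sum_{k\in\Z^d}\widehat\chi(\delta k)e^{-2\pi ik\cdot t}.
\]
The second series converges absolutely, and therefore
\begin{equation}\label{eq:mollified}
\lim\int\phi\,u_n\overline{v_n}\,\Theta_\delta(P_r/h)\,dx=\sum_k\widehat\chi(\delta k)\langle\phi(X)\bu,U_k\bv\rangle .
\end{equation}
Now use the first series, and the local inverses of $P_r$ from the proof of Lemma \ref{lem:regular}. Near $\supp\phi$, the measure $\Theta_\delta(P_r/h)\,dx$ is a sum of positive measures, one for each $\lambda\in\Lambda_r$. The one for $\lambda$ is carried by the ball $|x-\lambda|\le C\delta h$ and has mass $h^d(|\det a(\lambda)|^{-1}+o(1))$. These balls are $ch$-separated. By \eqref{eq:sobolev} with $t=d$, the sum over the balls of $h^d\sup(|u_n|^2+|h\nabla u_n|^2)$ is bounded, and likewise for $v_n$. Hence the left side of \eqref{eq:mollified} is $\fb_\phi(u,v)+O(\delta)$. Let $\delta\to0$.
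\end{proof}

\subsection{Periodic homeomorphisms}
We need one result from topology.

\begin{theoremA}[Newman \cite{Newman}; see also \cite{Dress}]\label{thm:newman}
A homeomorphism of finite order of a connected manifold, which is the identity on a nonempty open subset, is the identity.
\end{theoremA}

\section{Non-trapping pairs and Schwartz convergence}\label{sec:suff}

Throughout this section $(\Lambda,M)$ is regular and non-trapping.

\subsection{Removing leaves}
Let $\omega=(a,b)$ be any pair of continuous matrix functions, with shears $V_k,H_k$, and let $0\le\theta<1$. Put $K_0=\{[z]\le1\}$. Let $K_{j+1}=K_{j+1}(\omega,\theta)$ consist of those $z=(x,\xi)\in K_j$ which satisfy both of the conditions
\begin{equation}\label{eq:peel}
\begin{aligned}
&|x|^p\le\theta\quad\text{or}\quad V_kz\in K_j\ \text{ for some }k\ne0,\\
&|\xi|^q\le\theta\quad\text{or}\quad H_kz\in K_j\ \text{ for some }k\ne0 .
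\end{aligned}
\end{equation}
These Borel sets shrink as $j$ increases and as $\theta$ decreases. We compare pairs $\omega$ by their uniform distance on the closed unit ball.

\begin{lemma}\label{lem:peel}
There are $N\in\N$ and $\theta,\delta\in(0,1)$ such that $K_N(\omega,\theta)\subset\{[z]<\frac12\}$ for every $\omega$ within distance $\delta$ of $\cL$. Every regular pair which is $\delta$-close to $(\Lambda,M)$ is non-trapping.
\end{lemma}

\begin{proof}
Suppose that $\omega_n\to\omega\in\cL$, that $z_n\to z$, and that $z_n\in K_j(\omega_n,\theta)$. Then $z\in K_j(\omega,\theta)$, by induction on $j$. Indeed, if $|x|^p>\theta$, then $a(x)$ is invertible, so the vectors $k$ that \eqref{eq:peel} provides for $z_n$ are bounded, and they are constant along a subsequence.

If the first assertion fails, there are $\omega_n$ within $1/n$ of $\cL$ and $z_n\in K_n(\omega_n,1/n)$ with $[z_n]\ge\frac12$. By compactness we obtain $\omega\in\cL$ for which $K=\bigcap_{j}\bigcap_{\theta>0}K_j(\omega,\theta)$ contains a nonzero point. Let $z\in K$. If $x\ne0$, only finitely many points $V_kz$ lie in $K_0$, so one of them with $k\ne0$ lies in $K$. If $x=0$, then $V_kz=z$ for all $k$. The same holds for $H_k$. So a bounded trajectory passes through every nonzero point of $K$, a contradiction.

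The profiles of a $\delta$-close pair are within $\delta$ of $\cL$. A trajectory with $\sup[z_j]=1$ would lie in every $K_j$, which is impossible.
\end{proof}

\subsection{An estimate at one scale}
Fix $N$ and $\theta$ as in Lemma \ref{lem:peel}. For $f\in\cS$ and $r>0$ put
\begin{align*}
\tau(r)^2&=\int_{|x|^p>r}|f|^2\,dx+\int_{|\xi|^q>r}|\widehat f|^2\,d\xi,\\
\tau^*(r)^2&=\int_{|x|^p>r}\Big(\frac{|x|^p}r\Big)^{2m}|f|^2\,dx+\int_{|\xi|^q>r}\Big(\frac{|\xi|^q}r\Big)^{2m}|\widehat f|^2\,d\xi,\\
S(r)^2&=r^{-d/q}\sum_{\theta r/2\le|\lambda|^p\le2r}|f(\lambda)|^2+r^{-d/p}\sum_{\theta r/2\le|\mu|^q\le2r}|\widehat f(\mu)|^2 .
\end{align*}
Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$, equal to $1$ near $0$ and supported where $|x|^p,|x|^q\le\theta/4$. Let $\Pi_r$ be the operator which reads $\chi(X)\chi(D)$ in the rescaled variables. For a fixed integer $\ell\ge1$,
\begin{equation}\label{eq:cut}
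\|f-\Pi_rf\|\le\|(1-\chi(X))u\|+\|(1-\chi(D))u\|\le2\tau(2^{-\ell-1}r).
\end{equation}

\begin{proposition}\label{prop:step}
There are a constant $C$ and bounded functions $\eps(r),\eta(r)\ge0$ such that, for all $f\in\cS$ and $r\ge1$,
\[
\tau(r/2)\le C\tau^*(r)+CS(r)+\eps(r)\,\tau(2^{-\ell-1}r)+\eta(r)\|f\| .
\]
Here $\eps(r)\to0$ as $r\to\infty$, and $\eta(r)$ decays faster than every power of $r$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We first prove that, uniformly in $f$ as $r\to\infty$,
\begin{equation}\label{eq:weakstep}
\tau(r/2)\le C\tau^*(r)+CS(r)+o(1)\|f\| .
\end{equation}
Consider sequences $r_n\to\infty$ and $f_n$ with $\|f_n\|=1$, for which $\tau^*$ and $S$ are bounded and $r_n$ produces a profile. It suffices to show that $\lim\tau(r/2)\le C\lim(\tau^*(r)+S(r))$, with $C\ge1$ independent of the sequences. Indeed, $\tau\le\sqrt2\|f\|$, so any sequence violating \eqref{eq:weakstep} has a subsequence of this kind.

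The rescaled sequence $u=(u_n)$ is tight. Put $\nu=\nu_\bu$, $\Sigma=\lim S(r)$, and
\[
\mathcal I_j=\int_{\R^{2d}\setminus K_j}(1+|x|+|\xi|)^{2m}\,d\nu .
\]
Weak convergence of the marginals and Lemma \ref{lem:peel} give
\[
\mathcal I_0\lesssim\lim\tau^*(r)^2,\qquad\lim\tau(r/2)^2\le2\nu\{[z]\ge\tfrac12\}\le2\mathcal I_N .
\]
So it is enough to prove that $\nu(K_j\setminus K_{j+1})\lesssim\Sigma^2+\mathcal I_j$, since then $\mathcal I_{j+1}\lesssim\Sigma^2+\mathcal I_j$.

Let $F$ be the set of $z\in K_j$ which violate the first line of \eqref{eq:peel}; the second line is treated in the same way. For $k\ne0$ the set $V_kF$ is disjoint from $K_j$, and $\jp\xi\gtrsim|k|$ on it. Hence $\nu(V_kF)\lesssim|k|^{-2m}\mathcal I_j$.

Let $v$ be a localised representative of $\bv=E(F)\bu$. Take $0\le\phi\le1$ continuous, equal to $1$ on $\theta\le|x|^p\le1$ and supported in $\theta/2\le|x|^p\le2$. Lemmas \ref{lem:model} and \ref{lem:poisson} give
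\[
\fb_\phi(v,v)=\nu(F),\qquad\fb_\phi(u,v)=\nu(F)+\sum_{k\ne0}\langle E(V_kF)\bu,U_k\bv\rangle .
\]
The Cauchy--Schwarz inequality in the sum defining $\fb_\phi$ shows that $|\fb_\phi(u,v)|\lesssim\Sigma\,\nu(F)^{1/2}$. Therefore
\[
\nu(F)\lesssim\Big(\Sigma+\sum_{k\ne0}|k|^{-m}\mathcal I_j^{1/2}\Big)\nu(F)^{1/2}.
\]
The constants are uniform over $\cL$, and \eqref{eq:weakstep} follows.

\smallskip\noindent
\textbf{Step 2.} Apply \eqref{eq:weakstep} to $f-\Pi_rf$, and use \eqref{eq:cut}. The function $\Pi_rf$ vanishes where $|x|^p\ge\theta r/2$, and \eqref{eq:leak} applies to its Fourier transform where $|\xi|^q\ge\theta r/2$. So the quantities $\tau(r/2)$, $\tau^*(r)$ and $S(r)$ for $f$ and for $f-\Pi_rf$ differ by $O(r^{-n})\|f\|$ for every $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: (i) implies (iii)}
\textbf{Step 1: summing over scales.} Put $\tau_j=\tau(2^j)$ for $j\ge0$, and give sequences the norms $|y|_s^2=\sum4^{js}|y_j|^2$. Then $\|f\|_{\cH^s}\asymp\|f\|+|\tau|_s$. For any $j_0\ge\ell$, Proposition \ref{prop:step} with $r=2^{j+1}$ gives the componentwise inequality
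\begin{equation}\label{eq:rec}
\tau\le\mathsf K\tau+y,\qquad y_j=CS(2^{j+1})+\eta_j\|f\| ,
\end{equation}
where
\[
(\mathsf K\tau)_j=C\sum_{i>j}2^{m(i-j)}\tau_i+\eps_j\tau_{j-\ell}\quad(j\ge j_0),\qquad(\mathsf K\tau)_j=0\quad(j<j_0).
\]
Here $\eps_j\to0$, $|\eta|_s<\infty$ for every $s$, and we have set $\eta_j=2$ for $j<j_0$.

Choose $s_1>m$ so large that the first term of $\mathsf K$ has norm at most $\frac14$ for $|\cdot|_s$ whenever $s\ge s_1$. Then choose $j_0$ so that the second term has norm at most $\frac14$ for $s=s_1$. The matrix $\mathsf G=\sum_{i\ge0}\mathsf K^i$ has nonnegative entries and is bounded for $|\cdot|_{s_1}$. By density, \eqref{eq:rec} holds for all $f\in\cH^{s_1}$. Iterating it gives $\tau\le\mathsf Gy$.

We claim that $\mathsf G$ is bounded for every $s\ge s_1$. Since $\eps_j\to0$, we have $|\mathsf Kt|_s\le\frac12|t|_s+C_s|t|_{s_1}$ for all sequences $t$. If $y\ge0$ and $|y|_s<\infty$, each partial sum $t=\sum_{i\le n}\mathsf K^iy$ satisfies $|t|_s<\infty$ and $0\le t\le\mathsf Kt+y$. Hence $|t|_s\le2C_s|t|_{s_1}+2|y|_s\lesssim|y|_s$, which proves the claim. Consequently, for all $s\ge s_1$ and $f\in\cH^{s_1}$,
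\begin{equation}\label{eq:apriori}
\mathsf G_{nj}\lesssim_s2^{s(j-n)},\qquad\|f\|_{\cH^s}\lesssim_s\|Tf\|_s+\|f\| .
\end{equation}

\smallskip\noindent
\textbf{Step 2: the frame inequality.} The embedding $\cH^s\subset L^2$ is compact. So by \eqref{eq:apriori} the kernel of $T$ in $\cH^{s_1}$ is finite-dimensional and is contained in $\bigcap_s\cH^s=\cS$. It is trivial for a uniqueness pair. Otherwise we make it trivial by adding finitely many nodes to $\Lambda$. The usual compactness argument now removes the term $\|f\|$ from \eqref{eq:apriori}. With Lemma \ref{lem:regular}(c), this proves \eqref{eq:frame} for all $s\ge s_1$.

\smallskip\noindent
\textbf{Step 3: the formula.} Let $(e_\alpha)_{\alpha\in\N^d}$ be the Hermite basis. These are eigenfunctions of $|x|^2-\Delta/4\pi^2$ with eigenvalues $\asymp\jp\alpha$, and each Schwartz seminorm of $e_\alpha$ grows polynomially in $\alpha$. Given $\alpha$, choose $n$ with $2^n\le\jp\alpha^{1/4}<2^{n+1}$ and put $r=2^{n+\ell+1}$. For every $k$,
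\[
|\langle\Pi_rf,e_\alpha\rangle|\lesssim_k\jp\alpha^{-k}\big\|(|x|^2-\Delta/4\pi^2)^k\Pi_rf\big\|\lesssim_k\jp\alpha^{-k}r^{2k}\|f\|\lesssim_k\jp\alpha^{-k/2}\|f\| .
\]
Also $|\langle f-\Pi_rf,e_\alpha\rangle|\le2\tau_n\le2(\mathsf Gy)_n$ by \eqref{eq:cut}. Thus, for a fixed rapidly decreasing sequence $\kappa_\alpha>0$,
\[
|\langle f,e_\alpha\rangle|\le C\sum_j\mathsf G_{nj}S(2^{j+1})+\kappa_\alpha\|f\| .
\]
Use $\|f\|\lesssim\|Tf\|_{s_1}$, bound each $\ell^2$ sum by the corresponding $\ell^1$ sum, and apply the first estimate in \eqref{eq:apriori}. Letting $\iota$ run over all the nodes, we obtain fixed positive weights $w_{\alpha\iota}$ such that
\[
|\langle f,e_\alpha\rangle|\le\sum_\iota w_{\alpha\iota}|Tf(\iota)|,\qquad w_{\alpha\iota}\le C_k\jp\alpha^{-k}\jp\iota^{C_k}\quad\text{for every }k .
\]
By the Hahn--Banach theorem in weighted $\ell^1$, there are numbers with $|c_{\alpha\iota}|\le w_{\alpha\iota}$ such that $\langle f,e_\alpha\rangle=\sum_\iota c_{\alpha\iota}Tf(\iota)$ for all $f\in\cS$. The functions $g_\iota=\sum_\alpha c_{\alpha\iota}e_\alpha$ lie in $\cS$, and each of their seminorms grows polynomially in $\iota$. The double series $\sum_{\alpha,\iota}c_{\alpha\iota}Tf(\iota)e_\alpha$ converges absolutely in $\cS$, so $f=\sum_\iota Tf(\iota)g_\iota$. \qed

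\section{Stable pairs are non-trapping}\label{sec:nec}

Clearly (iii) implies (ii). Adding finitely many nodes changes neither regularity nor the profiles. So it remains to show that a regular pair satisfying \eqref{eq:frame} for some $s>s_0$ is non-trapping. Fix such a pair and one of its profiles.

\subsection{The aliasing graph}
The \emph{edges} of our graph are the points $z=(x,\xi)\ne0$. The \emph{vertices} are the vertical classes $\{V_kz\}_{k\in\Z^d}$ with $x\ne0$ and the horizontal classes $\{H_kz\}_{k\in\Z^d}$ with $\xi\ne0$. Each edge joins its vertical class to its horizontal class. If $x=0$ or $\xi=0$, the corresponding end of the edge has no vertex, and we call it \emph{free}.

Put $[v]=|x|^p$ for a vertical vertex and $[v]=|\xi|^q$ for a horizontal one, so that $[v]\le[z]$ for $z\in v$. Choose a point $z_v$ in every vertex $v$.

A \emph{flow} is a finite sum $\bu=\sum_z\bu_z$ over edges, with $\bu_z\in\fH_z$. Its divergence at a vertical vertex is
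\[
\dv_v\bu=\sum_kU_{-k}\bu_{V_kz_v}\in\fH_{z_v}.
\]
At a horizontal vertex we use $\widehat U_{-k}$ and $H_k$ instead.

\begin{lemma}\label{lem:div}
Every flow satisfies $\sum_z[z]^{2s}\|\bu_z\|^2\lesssim\sum_v[v]^{2s}\|\dv_v\bu\|^2$.
\end{lemma}

\begin{proof}
Let $u=(u_n)$ be a localised representative, with cutoff $\chi$, and let $f_n$ be the corresponding unscaled functions. The left side is at most $\lim r^{-2s}\|f_n\|^2_{\cH^s}$, which by \eqref{eq:frame} is $\lesssim\lim r^{-2s}\|Tf_n\|_s^2$. The part of $r^{-2s}\|Tf_n\|_s^2$ coming from $\Lambda$ equals
\[
h^d\sum_{\lambda\in\Lambda_r}(r^{-1/p}+|\lambda|)^\beta|u_n(\lambda)|^2,\qquad\beta=2ps-d(p-1)>0 .
\]
Let $0<\delta<1$. The nodes with $|\lambda|<\delta$ are $ch$-separated, so by \eqref{eq:sobolev} they contribute $O_u(\delta^\beta)$ in the limit. The nodes outside a large ball contribute nothing. For $M$, they contribute $o(1)$ by \eqref{eq:leak}.

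Take $\phi\in C_c(\R^d\setminus\{0\})$ with $0\le\phi\le|x|^{2ps}$, and with equality on the remaining annulus. Since $|\det a(x)|\asymp|x|^{d(p-1)}$, the remaining nodes contribute at most a constant, independent of $\delta$ and $\bu$, times
\[
\fb_\phi(u,u)=\sum_k\langle\phi(X)\bu,U_k\bu\rangle=\sum_{v\text{ vertical}}\phi(x_v)\|\dv_v\bu\|^2\le\sum_{v\text{ vertical}}[v]^{2s}\|\dv_v\bu\|^2 .
\]
Here $x_v$ is the first coordinate of $z_v$. Treat $M$ in the same way and let $\delta\to0$.
\end{proof}

A \emph{path} is a sequence $z_1,\dots,z_n$ of distinct edges, in which consecutive edges meet at vertices that are alternately vertical and horizontal. Each of its two extremities is a vertex or a free end. A \emph{cycle} is a closed path which visits no vertex twice.

Starting from any $\bu_{z_1}\in\fH_{z_1}$, we define a flow along a path by
\[
\bu_{z_{j+1}}=-U_k\bu_{z_j}\ \text{ if }z_{j+1}=V_kz_j,\qquad\bu_{z_{j+1}}=-\widehat U_k\bu_{z_j}\ \text{ if }z_{j+1}=H_kz_j .
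\]
The contributions of consecutive edges to the divergence cancel, so only the extremities contribute. Since $\fH_{z_1}\ne0$, Lemma \ref{lem:div} shows that every path satisfies
\begin{equation}\label{eq:path}
\sum_{j=1}^n[z_j]^{2s}\lesssim[z_1]^{2s}+[z_n]^{2s}.
\end{equation}
A term on the right may be omitted if the corresponding extremity is free.

Call a nonempty set of edges \emph{leafless} if every vertex which meets it contains at least two of its edges. The points of a trajectory form a connected leafless set.

\begin{lemma}\label{lem:cycles}
\textup{(a)} Every bounded leafless set contains a cycle.

\textup{(b)} Every finite connected leafless set is a cycle. In particular, none of its edges has a free end.
\end{lemma}

\begin{proof}
(a) Suppose there is no cycle. Starting from any edge of the set, we can then continue in both directions without revisiting a vertex, either forever or until we reach a free end. By \eqref{eq:path} and boundedness, $\sum[z_j]^{2s}<\infty$ over the resulting sequence. Hence $[z_j]\to0$ in each infinite direction. Applying \eqref{eq:path} again gives $\sum[z_j]^{2s}=0$, which is absurd.

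(b) First let $v$ be a vertex of a cycle $Z$, and regard $Z$ as a path from $v$ to $v$. A flow along this path has no divergence away from $v$. At $v$ its divergence is $(1-\mathsf R)\mathbf w$, where $\mathbf w\in\fH_{z_v}$ is the contribution of the first edge, which is arbitrary, and $\mathsf R$ is a unitary operator on $\fH_{z_v}$. By Lemma \ref{lem:div} the normal operator $1-\mathsf R$ is bounded below, and hence invertible. Thus \emph{a flow on $Z$ can have any prescribed divergence at $v$ and none elsewhere}.

Now let $K$ be finite, connected and leafless. By (a) it contains a cycle $Z$. If $K\ne Z$, some edge of $K\setminus Z$ leaves a vertex of $Z$. Continue from it inside $K$ until we first reach a free end, a vertex of $Z$, or a vertex already visited. In the last case the final part of the walk is a second cycle, and we stop the path where it first meets that cycle.

In every case we have a nonempty path, each extremity of which is free or lies on a cycle sharing no edge with the path. Take a nonzero flow along the path, and cancel its divergence at the extremities by flows on those cycles. The result is a nonzero flow without divergence, which contradicts Lemma \ref{lem:div}.
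\end{proof}

\subsection{Proof of Theorem \ref{thm:main}: (ii) implies (i)}
A \emph{word} is a composition $w=w_{2n-1}\cdots w_1w_0$, $n\ge1$, of shears which are alternately of the form $V_k$ and $H_k$ with $k\ne0$. Words are homeomorphisms of $\R^{2d}\setminus\{0\}$, and positive powers of words are words. We extend the sequence $(w_j)$ periodically. If $wz=z\ne0$, then $z_0=z$, $z_{j+1}=w_jz_j$ defines a periodic trajectory. By Lemma \ref{lem:cycles}(b) its points form a cycle. In particular,
\begin{equation}\label{eq:axis}
\text{no word fixes a point }(0,\xi)\text{ with }\xi\ne0 .
\end{equation}

\smallskip\noindent
\textbf{Step 1.} We show that \emph{if $wz=z\ne0$, then some positive power of $w$ is the identity near $z$.}

Let $L$ be the length of the cycle, which is even. Each step of the trajectory passes to the other edge of the cycle at a vertex, and the types of these vertices alternate. So the trajectory runs around the cycle without turning back, and $z_i=z_j$ exactly when $i\equiv j\pmod L$. A shear $w_j$ is determined by its type and by $z_j,z_{j+1}$. Hence $(w_j)$ has period $L$, and $w$ is a power of $\tilde w=w_{L-1}\cdots w_0$.

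Fix a large integer $t$. For $z'$ near $z$, put $z_0'=z'$ and $z'_{j+1}=w_jz_j'$. If $z'$ is close enough to $z$, then by continuity, for $0\le i,j\le tL$, we have $\frac12[z_j]\le[z_j']\le2[z_j]$, and $z_i'=z_j'$ is possible only when $i\equiv j\pmod L$. If these points were all distinct they would form a path, which violates \eqref{eq:path} when $t$ is large. So $z_i'=z'_{i+kL}$ for some $i$ and some $1\le k\le t$. Undoing the first $i$ shears gives $\tilde w^kz'=z'$. Thus $\tilde w^{t!}$, and with it $w^{t!}$, is the identity near $z$.

\smallskip\noindent
\textbf{Step 2.} Suppose that the profile has a bounded trajectory. By Lemma \ref{lem:cycles}(a) there is a cycle, and hence a word with a nonzero fixed point. By Step 1 there is then a word $w$ for which the open set
\[
\Omega=\{z\ne0:\ w\text{ is the identity near }z\}
\]
is nonempty.

Let $z\ne0$ lie in the closure of $\Omega$. Then $wz=z$, so by Step 1 some power $w^n$ is the identity on an open neighbourhood $O$ of $z$. The component $O'$ of $\bigcap_{i=0}^{n-1}w^i(O)$ containing $z$ is a connected open set which $w$ maps onto itself. On it, $w$ has finite order and fixes the nonempty open subset $O'\cap\Omega$ pointwise. By Theorem \ref{thm:newman}, $w$ is the identity on $O'$, and so $z\in\Omega$.

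Since $\R^{2d}\setminus\{0\}$ is connected, $w$ is the identity everywhere. This contradicts \eqref{eq:axis}, and Theorem \ref{thm:main} is proved. \qed

\subsection{Proof of Corollary \ref{cor:open}}
The first assertion follows from Theorem \ref{thm:main} and Lemma \ref{lem:peel}.

For the second, let $(a,b)$ be a profile of a non-trapping pair, and let $X,Y$ be closed balls. Run \eqref{eq:peel} with $\theta=0$, starting from $K_0=X\times Y$. As in Lemma \ref{lem:peel}, every nonzero point is eventually removed. Let $F$ be the set of points removed for violating the first line. Two points of $F$ cannot lie in one vertical class, since the one removed no later than the other would satisfy that line. So the section of $F$ over $x$ is disjoint from its translates by the nonzero vectors of $a(x)\Z^d$, and has measure at most $|\det a(x)|$. Treating the remaining points in the same way, we get
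\[
|X||Y|\le\int_X|\det a|+\int_Y|\det b| .
\]
For some $c<1$ this also applies to the pair defined by $cP$ and $cQ$. Hence, for every profile of $(\Lambda,M)$, the right side may be multiplied by $c^d$.

If the second assertion failed, there would be $R,W\to\infty$ along which the ratio of the number of nodes to the volume is at most $1+o(1)$. Rescale by $r=\max(R^p,W^q)$ and pass to a subsequence. By Lemma \ref{lem:regular}(b) we obtain a profile and two balls, one of radius $1$, with $0<\int_X|\det a|+\int_Y|\det b|\le|X||Y|$. This is a contradiction. \qed

\section{Pairs on the real line}\label{sec:line}

Here profiles are scalar functions, positive away from $0$. Along a sequence producing $(a,b)$ we have $r^{-1/q}\rho(r^{1/p}x)\to a(x)$ and $r^{-1/p}\sigma(r^{1/q}\xi)\to b(\xi)$, locally uniformly. A \emph{trap} for $(a,b)$ is a rectangle $I\times J=[x_-,x_+]\times[\xi_-,\xi_+]$, containing the origin and not reduced to it, such that
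\[
a(x_\pm)\le|J|,\qquad b(\xi_\pm)\le|I| .
\]
Both sides of a trap have positive length. Rescaling by $r=\max(|I|^p,|J|^q)$ shows that (iv) fails exactly when some profile has a trap.

\subsection{Proof of Theorem \ref{thm:line}}
\textbf{Step 1: (iv) implies (i), and (i) implies (v).} Suppose a profile has a bounded trajectory, and let $I\times J$ be the smallest closed rectangle containing it and the origin. Each point $(x,\xi)$ of the trajectory has a neighbour $(x,\xi+ka(x))$ with $k\ne0$, so $a(x)\le|J|$. Since $a$ is continuous and $a(0)=0$, we get $a(x_\pm)\le|J|$. Likewise $b(\xi_\pm)\le|I|$, so $I\times J$ is a trap. Thus (iv) implies (i). Lemma \ref{lem:peel} and Theorem \ref{thm:main} show that (i) implies (v).

It remains to show that (v) fails if some profile $(a,b)$, produced by $r_n\to\infty$, has a trap $I_0\times J_0$. A regular Schwartz interpolation pair satisfies
\begin{equation}\label{eq:tempered}
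\|f\|\le C\|Tf\|_s\qquad(f\in\cS)
\end{equation}
for some $s$, and we shall violate this. For rectangles containing the origin put
\[
\Phi(I,J)=|I||J|-\int_Ia-\int_Jb .
\]

\smallskip\noindent
\textbf{Step 2: the case where $\Phi(I,J)>0$ for some rectangle.} We count dimensions, as in \cite{Landau,Kulikov}. Choose compact intervals $I',J'$ in the interiors of $I,J$ with $|I'||J'|>\int_Ia+\int_Jb$. Let $\chi\in C_c^\infty(I)$ equal $1$ on $I'$. In the rescaled variables, the functions
\[
u(x)=\chi(x)\sum_{k\in\Z:\ hk/|I'|\in J'}c_ke^{2\pi ikx/|I'|}
\]
form a space of dimension $r|I'||J'|+O(1)$, and $\|u\|^2\ge|I'|\sum|c_k|^2$.

By Lemma \ref{lem:regular}(b), for large $n$ one of them has $\|u\|=1$, vanishes on $\Lambda_r\cap I$, and has $\cF_hu=0$ on $M_r\cap J$. This remains true if finitely many nodes are added. Moreover $u=0$ outside $I$, and $\cF_hu=O(h^N\jp\xi^{-N})$ outside $J$ for every $N$. So \eqref{eq:tempered} fails for every finite enlargement of $(\Lambda,M)$ itself.

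\smallskip\noindent
\textbf{Step 3: the case where $\Phi\le0$ for all rectangles.} Let $\delta>0$ be small. Take a continuous function $0\le\kappa\le\delta$ which vanishes on $I_0\cup J_0$ and equals $\delta$ outside a bounded set. Define $\tilde\Phi$ like $\Phi$, with $\tilde a=(1+\kappa)a$ and $\tilde b=(1+\kappa)b$. Then $\tilde\Phi\le-\int_I\kappa a-\int_J\kappa b$, which tends to $-\infty$ as $|I|+|J|\to\infty$. So $\tilde\Phi$ attains a maximum among the rectangles containing $I_0\times J_0$, say at $I\times J$.

The outward derivative of $\tilde\Phi$ at the side $x_\pm$ is $|J|-\tilde a(x_\pm)$, and it is nonpositive. It vanishes if $x_\pm$ is not an endpoint of $I_0$. It also vanishes otherwise, because then $\tilde a(x_\pm)\le|J_0|\le|J|$. Hence
\[
\tilde a(x_\pm)=|J|,\qquad\tilde b(\xi_\pm)=|I| .
\]
In particular $x_\pm$ and $\xi_\pm$ are nonzero.

Let $\gamma(x)=h^{-1/4}e^{-\pi x^2/h}$, and place a wave packet at each corner of $I\times J$:
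\begin{align*}
u(x)&=\big(\gamma(x-x_+)+\gamma(x-x_-)\big)\big(e^{2\pi i\xi_+x/h}+e^{2\pi i\xi_-x/h}\big),\\
\cF_hu(\xi)&=\sum_\pm\gamma(\xi-\xi_\pm)\big(e^{-2\pi ix_+(\xi-\xi_\pm)/h}+e^{-2\pi ix_-(\xi-\xi_\pm)/h}\big).
\end{align*}
Then $\|u\|\asymp1$. The function $u$ vanishes on an arithmetic progression of step $h/|J|$, and each of the two terms of $\cF_hu$ vanishes on one of step $h/|I|$.

We now move the nodes onto these progressions. Fix $\eta>0$ so small that $4\eta<|x_\pm|$ and $|a-|J||\le2\delta|J|$ within distance $2\eta$ of $x_\pm$, and likewise for $b$. Let $\zeta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. Near $x_\pm$, replace $P_r$ by
\[
P_r+\zeta\Big(\frac{x-x_\pm}\eta\Big)(L_\pm-P_r).
\]
Here $L_\pm$ is affine with slope $|J|$, satisfies $|L_\pm(x_\pm)-P_r(x_\pm)|\le h$, and is chosen so that $L_\pm^{-1}(h\Z)$ is the progression on which $u$ vanishes. The derivative changes by $O(\delta|J|)+o(1)$, and $|J|\asymp|x_\pm|^{p-1}$. Modify $Q_r$ near $\xi_\pm$ in the same way.

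Do this along a subsequence of $(r_n)$ so sparse that the modified intervals are disjoint. The rescaled derivatives still converge uniformly on these intervals, so the new pair is regular, and it is $O(\delta)$-close to $(\Lambda,M)$. At each of its rescaled nodes $y$, and at any fixed finite set of added nodes, the sample of $u$ or $\cF_hu$ is $O(e^{-c\jp y^2/h})$. So \eqref{eq:tempered} fails for every finite enlargement of the new pair. Since $\delta$ is arbitrary, (v) fails. \qed

\subsection{Proof of Corollary \ref{cor:examples}}
(a) Sufficiency is Theorem \ref{thm:KNS}. If \eqref{eq:super} fails, there is an even profile $a=b$ with $a(1)\le2$. Then $[-1,1]^2$ is a trap, so the pair is not stable.

(b) The only profile is $a(x)=2|x|/\alpha_\pm$ for $\pm x\ge0$, and $b(\xi)=2|\xi|/\beta_\pm$ for $\pm\xi\ge0$. A trap satisfies $2|I|\le(\alpha_++\alpha_-)|J|$ and $2|J|\le(\beta_++\beta_-)|I|$, so $(\alpha_++\alpha_-)(\beta_++\beta_-)\ge4$. Conversely, under this inequality the points $x_\pm=\pm\alpha_\pm$ and $\xi_\pm=\pm2\beta_\pm/(\beta_++\beta_-)$ define a trap. \qed

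\subsection{Proof of Theorem \ref{thm:eight}}
The profiles of monotone sets are even and nondecreasing on $[0,\infty)$. Suppose one has a trap with $|I|=2R$ and $|J|=2W$. One endpoint of $I$ has modulus at least $R$, so $a\le2W$ on $[-R,R]$. Similarly $b\le2R$ on $[-W,W]$. Hence
\[
\int_{-R}^Ra+\int_{-W}^Wb\le8RW,
\]
which by Lemma \ref{lem:regular}(b) contradicts the hypothesis.

For sharpness take $p=q=2$ and a large integer $N$, and put
\[
P_0(x)=\max_{k\in\Z}\big(2N^kx-2N^{2k-1}\big),\qquad x>0 .
\]
This function is convex, and $P_0(Nx)=N^2P_0(x)$. Its corners are the points $\big(N^k(1+1/N),2N^{2k}\big)$. They lie on the parabola $2x^2(1+1/N)^{-2}$, so $P_0$ lies above that parabola.

Round off the corners in small neighbourhoods, keeping convexity and the scaling relation, and extend the result to an odd $C^1$ function $P$ with $P\ge P_0$ for $x>0$. The set $\Lambda=M=P^{-1}(\Z)$ is $2$-regular and monotone. For large $N$ and large $R,W$,
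\[
n_\Lambda(R)+n_M(W)\ge4(1+1/N)^{-2}(R^2+W^2)-2\ge(8-\eps)RW .
\]
Now let $R=N^k$ with $k\ge1$. The nodes within distance $cR$ of $\pm R$ belong to $\frac1{2R}\Z$, where $c>0$ does not depend on $k$. Since $R^2\in\Z$, the function
\[
f_k(x)=\sin(2\pi Rx)\big(e^{-\pi(x-R)^2}-e^{-\pi(x+R)^2}\big)
\]
satisfies $\widehat{f_k}=-f_k$. It vanishes at those nodes, and $\|f_k\|\asymp1$. So $\|Tf_k\|_s\to0$ for every $s$, also after finitely many nodes are added. Both \eqref{eq:frame} and \eqref{eq:tempered} fail.

Finally, let $P=Q$ be odd with $P'(x)=|x|(2+K\sin^2\log|x|)$. Then $n_\Lambda(R)\ge cKR^2$ for large $R$, with an absolute constant $c>0$. But $(P',P')$ is itself a profile, and $[-1,1]^2$ is a trap for it, however large $K$ is. \qed

\section{Comments and remarks}\label{sec:remarks}

\subsection{A sufficient condition in every dimension}
Suppose that all profiles satisfy $|a(x)k|>2|x|^{p-1}$ and $|b(\xi)k|>2|\xi|^{q-1}$ for nonzero $x,\xi,k$. Then the pair is non-trapping. Indeed, along a trajectory with $\sup[z_j]=1$ all the steps have length at most $2$, while $|x_j|$ or $|\xi_j|$ comes arbitrarily close to $1$.

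For small $\delta$, this applies to the sets $\{\delta|n|^{-1/q}n\}$ and $\{\delta|n|^{-1/p}n\}$, $n\in\Z^d\setminus\{0\}$, whose uniqueness properties were studied in \cite{Adve}. It also applies to regular supercritical pairs on the line, to which no nodes need to be added, by Theorem \ref{thm:KNS}. For these pairs we thus obtain the Schwartz convergence asked for in \cite{KNS,CR}.

\subsection{Free products}
If a profile has no bounded trajectory, then no word has a nonzero fixed point. In particular the shears generate the free product $\Z^d*\Z^d$. This is the nonlinear counterpart of the group-theoretic condition in \cite{RSt}. Freeness alone does not give stability. For the nodes $\pm\sqrt n$, the square $[-1,1]^2$ is a trap whose corners form a cycle, although the corresponding unipotent matrices generate a free group.

\subsection{What remains open}
We do not know whether every non-trapping pair is already a uniqueness pair, that is, whether the finitely many added nodes are ever needed. We have proved the equivalence of (v) with (i) only for $d=1$. Finally, our necessity proof uses the continuity of the profiles in an essential way. It says nothing about nodes whose normalised spacing jumps, or is irregular on the scale of single gaps.

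\end{document}
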